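# Max-plus and min-plus implies unambiguous: a proof by swapping tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lombardy and Mairesse proved that a series computed by both a max-plus and a min-plus automaton is, effectively, computed by an unambiguous automaton. We give a short proof from the definitions. Swapping the tails of two optimal runs gives an inequality in the max-plus automaton and the opposite inequality in the min-plus automaton. The resulting identity lets us write down the unambiguous automaton, and a telescoping sum shows that it is correct.

## 1. The theorem and its known proofs

A *weighted automaton* over a finite alphabet $\Sigma$ is a finite nondeterministic automaton whose transitions, initial states and final states carry real weights. A *run* is a path from an initial state to a final state. Its weight is the sum of its initial, transition and final weights.

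Let $D\subseteq\Sigma^*$ be the set of words that label a run. Read as a *max-plus* automaton, the automaton computes the function $D\to\mathbb R$ that sends $w$ to the largest weight of a run on $w$. Read as a *min-plus* automaton, it computes the smallest weight. It is *unambiguous* if every word labels at most one run.

**Theorem** (Lombardy and Mairesse [1, Proposition 4.2 and Corollary 4.3]). *A function $f\colon D\to\mathbb R$, with $D\subseteq\Sigma^*$, is computed by both a max-plus and a min-plus automaton if and only if it is computed by an unambiguous automaton. The unambiguous automaton can be constructed effectively from the other two.*

As in [1], effectiveness assumes that weights can be added, subtracted and compared.

**Previous proofs.** I know of two.

The original proof [1] forms a product automaton for the pair $(f,\,f-f)$. It makes all weights in the second coordinate nonpositive by a Fatou property, which extends a result of Krob [2] and is proved with max-plus spectral theory, the star of a matrix and a diagonal conjugation. Deleting the negative arcs gives a *1-valued* automaton, in which all runs on a word have the same weight. That automaton is then disambiguated by pruning its Schützenberger covering. The correctness of this last step is quoted from [3].

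Colcombet and Lombardy [4] deduce the theorem from a more general separation theorem for tree automata, which I do not reprove. They use a look-ahead automaton, a relation of refinement with shift, and a pumping argument.

**What is new.** The proof in Section 2 replaces both stages of the original argument by one identity,

$$f(uv)+f(u'v')=f(uv')+f(u'v),$$

which holds whenever $u,u'$ have the same "left type" and $v,v'$ the same "right type". There are finitely many types. The proof needs no spectral theory, reweighting, intermediate 1-valued automaton or disambiguation procedure, and it quotes no result. Section 2 is the entire proof, including real weights, partial domains and effectiveness.

Section 3 is not needed for the theorem. It recovers the polynomial-time 1-valued automaton of [1]. It also shows that, for input automata with $n$ and $m$ states, our automaton has $2^{O(n+m)}$ states. The bound read off from [1] is $nm\,2^{nm}$.

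**Borrowed ideas.** Cutting and pasting runs is a classical device. Our automaton has the shape of Schützenberger's bimachines, which Reutenauer and Schützenberger [5] built from a pair of congruences. Gerdjikov, Mihov and Schulz [6] build a bimachine from a 1-valued transducer without selecting a run. Replacing the input read so far by a representative, and emitting the change in value, is also the plan of [4].

## 2. The proof

An unambiguous automaton computes the same function under both readings, which proves one direction.

For the other, let $f\colon D\to\mathbb R$ be computed by a max-plus automaton $A$ with state set $P$ and by a min-plus automaton $B$ with state set $Q$. Put $n=|P|$ and $m=|Q|$.

### Swapping tails

A *witness* for a word $w$ is a pair of runs on $w$, one of $A$ and one of $B$, both of weight $f(w)$. A word has a witness exactly when it lies in $D$.

After each prefix of $w$, a witness is at some pair of states $s\in P\times Q$. Cutting it there gives a *head*, which carries the initial weights, and a *tail*, which carries the final weights.

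**Lemma 1.** *Cut a witness for $uv$ after $u$, and a witness for $u'v'$ after $u'$. If the two cuts are at the same pair of states, then swapping the tails gives witnesses for $uv'$ and $u'v$, and*

$$f(uv)+f(u'v')=f(uv')+f(u'v). \tag{1}$$

*Proof.* The swap gives two runs of $A$, on $uv'$ and $u'v$, whose weights add up to the left side of (1). So both words lie in $D$, and since $A$ takes maxima, the left side is at most the right side. The swap also gives two such runs of $B$. Since $B$ takes minima, the left side is at least the right side. This proves (1). Neither inequality is strict, so each of the four new runs has weight equal to the value of $f$ on its word. ∎

### Types

Write $u[s]v$ if some witness for $uv$ is at the pair $s$ after $u$. Define the *left type* of $u$ and the *right type* of $v$ by

$$L(u)=\{s : u[s]v \text{ for some } v\},\qquad R(v)=\{s : u[s]v \text{ for some } u\}.$$

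Types are subsets of $P\times Q$, so there are finitely many. By Lemma 1,

$$u[s]v \iff s\in L(u)\cap R(v). \tag{2}$$

To avoid case distinctions, from now on put $f(w)=0$ for $w\notin D$.

**Lemma 2.** *Suppose that $L(u)=L(u')$ and $R(v)=R(v')$.*

*(a) The words $uv,\ uv',\ u'v,\ u'v'$ are all in $D$ or all outside $D$, and (1) holds.*

*(b) For every letter $a$, we have $L(ua)=L(u'a)$ and $R(av)=R(av')$.*

*Proof.* (a) If $L(u)\cap R(v)$ is empty, then by (2) none of the four words has a witness, and (1) reads $0=0$. If it contains a pair $s$, then $u[s]v$ and $u'[s]v'$ by (2), and Lemma 1 applies.

(b) Let $s\in L(ua)$, and take a witness for some word $uaz$ that is at $s$ after $ua$. After $u$ it is at a pair in $L(u)=L(u')$. So Lemma 1 lets us replace its head on $u$ by a head on $u'$. The new witness shows that $s\in L(u'a)$. The reverse inclusion is symmetric, and the argument for $R$ is the mirror image. ∎

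### The automaton

Choose a set $X$ containing exactly one word of each left type, and a set $Y$ containing exactly one word of each right type. Put the empty word $\varepsilon$ in both. Let $\ell(u)\in X$ have the left type of $u$, and let $r(v)\in Y$ have the right type of $v$.

The automaton $U$ has state set $X\times Y$.

* Each state $(\varepsilon,y)$ is initial, with weight $0$.
* Each state $(x,\varepsilon)$ with $x\in D$ is final, with weight $f(x)$.
* For all $x\in X$, $a\in\Sigma$ and $y\in Y$, there is a transition

$$\bigl(x,\ r(ay)\bigr)\ \xrightarrow{\ a\ }\ \bigl(\ell(xa),\ y\bigr)\qquad\text{of weight}\qquad f(xay)-f\bigl(\ell(xa)\,y\bigr).$$

**$U$ is unambiguous and has domain $D$.** Let $w=a_1\cdots a_k$, and put $v_i=a_{i+1}\cdots a_k$. A sequence of states $(x_0,y_0),\dots,(x_k,y_k)$ is a run on $w$ exactly when $x_k\in D$ and

$$x_0=\varepsilon,\quad x_i=\ell(x_{i-1}a_i),\qquad\qquad y_k=\varepsilon,\quad y_{i-1}=r(a_iy_i)\qquad(1\le i\le k).$$

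These recurrences have exactly one solution. By Lemma 2(b), it is $x_i=\ell(a_1\cdots a_i)$ and $y_i=r(v_i)$. By Lemma 2(a) with $v=v'=\varepsilon$, the word $x_k=\ell(w)$ lies in $D$ if and only if $w$ does. So $w$ has one run if $w\in D$, and none otherwise.

**$U$ computes $f$.** The words $x_{i-1}a_i$ and $x_i$ have the same left type, and $y_i$ and $v_i$ have the same right type. By Lemma 2(a), the $i$-th transition therefore has weight

$$f(x_{i-1}a_iy_i)-f(x_iy_i)\;=\;f(x_{i-1}a_iv_i)-f(x_iv_i)\;=\;f(x_{i-1}v_{i-1})-f(x_iv_i).$$

The sum over $i$ telescopes to $f(w)-f(x_k)$. Adding the final weight $f(x_k)$ gives $f(w)$.

### Effectiveness

Membership in $D$, values of $f$ and witnesses are found by listing the runs on a given word.

In the definition of $L(u)$, it suffices to try words $v$ of length less than $nm$. Indeed, on any longer word $v$, the tail of a witness visits some pair of states twice. Lemma 1, applied to two copies of the witness cut at these two visits, deletes the part between them. Hence $L(u)$ is computable, and symmetrically so is $R(v)$.

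To find $X$, start from $\{\varepsilon\}$. While some word $xa$, with $x\in X$ and $a\in\Sigma$, has a left type not yet represented, add it to $X$. This stops because there are finitely many types. By Lemma 2(b) and induction on length, every left type is then represented. The set $Y$ is found symmetrically. Thus $U$ can be constructed, and the theorem is proved. ∎

*Remark.* Nothing above uses the Archimedean property of $\mathbb R$. The same proof works for weights in any totally ordered abelian group.

## 3. Two quantitative complements

Consider the product of $A$ and $B$. Its states are the pairs in $P\times Q$. Its *arcs* are the pairs of transitions with the same letter, together with an entering arc at each pair of initial states and a leaving arc at each pair of final states. The *cost* of an arc is its weight in $B$ minus its weight in $A$. Every run of the product has cost at least $0$, with equality exactly for the witnesses.

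**Proposition 3** (also in [1]). *A 1-valued automaton for $f$ with $nm$ states can be constructed in polynomial time.*

*Proof.* Keep the arcs that lie on some witness, with their weights from $A$. Every witness survives.

Conversely, let $e_0\cdots e_{k+1}$ be a surviving run, including its entering and leaving arcs. We show by induction that each $e_0\cdots e_i$ begins a witness. This is clear for $i=0$. For the inductive step, cut such a witness just after $e_i$, cut a witness through $e_{i+1}$ just before that arc, and apply Lemma 1. So the surviving runs are exactly the witnesses. The automaton is therefore 1-valued and computes $f$.

By deleting loops as above, an arc that lies on a witness lies on one with fewer than $nm$ transitions on either side of it. Dynamic programming gives, for each state, the least cost of a head and of a tail with fewer than $nm$ transitions. We keep an arc exactly when its cheapest completion by such paths has total cost $0$. ∎

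The automaton $U$ plainly has at most $4^{nm}$ states. A better bound comes from identifying a forest by its degrees, an idea taken from Balinski's signature method [7].

**Proposition 4.** *There are at most $8^{n+m}$ left types and at most $8^{n+m}$ right types. Hence $U$ has at most $64^{n+m}$ states.*

*Proof.* By symmetry we treat only left types. Let $\delta_u(p,q)$ be the least cost of a head in the product that reads $u$ and ends at $(p,q)$, or $+\infty$ if there is none. Then

$$\delta_u(p,q)=\beta_u(q)-\alpha_u(p), \tag{3}$$

where $\alpha_u(p)$ is the largest weight of a head of $A$ on $u$ ending at $p$, and $\beta_u(q)$ is the corresponding smallest weight in $B$.

Let $s\in L(u)$, and let $c$ be the cost of the tail of a witness showing this. Appending that tail shows that every head ending at $s$ has cost at least $-c$. Equality holds exactly when the result is a witness. Hence $\delta_u(s)=-c$, and for every word $u'$,

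$$\delta_{u'}(s)\ge\delta_u(s),\quad\text{with equality only if } s\in L(u'). \tag{4}$$

View each left type as a bipartite graph on $P\sqcup Q$, and choose a spanning forest of it. Suppose that the forests $F$ of $L(u)$ and $F'$ of $L(u')$ have the same degree at every vertex. At vertices of positive degree, the values of $\alpha$ and $\beta$ are finite for both $u$ and $u'$. By (3), the sum of $\delta_u$ or of $\delta_{u'}$ over a set of edges depends only on the degrees. Together with (4), this gives

$$\sum_F\delta_u=\sum_{F'}\delta_u\ \ge\ \sum_{F'}\delta_{u'}=\sum_F\delta_{u'}\ \ge\ \sum_F\delta_u .$$

The last inequality holds term by term, so $\delta_u=\delta_{u'}$ on $F$.

Every edge of $L(u)$ joins the ends of a path in $F$. By (3), the value of $\delta_u$ or $\delta_{u'}$ on that edge is the alternating sum of its values along the path. So $\delta_u=\delta_{u'}$ on all of $L(u)$, and (4) gives $L(u)\subseteq L(u')$. By symmetry the two types are equal.

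A left type is thus determined by $N=n+m$ nonnegative integers with sum at most $2N$. There are $\binom{3N}{N}\le 8^N$ such sequences. ∎

Exponential growth cannot be avoided. Leung [8] gave $n$-state nondeterministic automata for which every equivalent unambiguous automaton has at least $2^n-1$ states. With all weights equal to $0$, such an automaton serves as both $A$ and $B$.
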